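\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.5cm,right=2.5cm,top=3cm,bottom=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\pat}{\partial_t}
\newcommand{\pax}{\partial_x}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\mass}{\mathfrak m}
\newcommand{\cG}{\mathcal G}
\newcommand{\warrow}{\rightharpoonup}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{remark}[prop]{Remark}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{Non-uniqueness for the thin film Muskat equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the gravity driven two-phase thin film Muskat problem with stable stratification. This system has global bounded weak solutions for all bounded nonnegative initial data, and their uniqueness has been open even in one space dimension. We prove that uniqueness fails when the density ratio is small and the viscosity contrast is large. The initial datum is bounded, bounded away from zero, smooth except at one point, and uniformly close to a constant. It launches two global solutions which separate immediately. Both satisfy the energy identity, and both are limits of solutions with smooth positive data. The result extends to every space dimension and to two-species Busenberg--Travis systems with a symmetric positive definite interaction matrix. The proof is based on the limit of infinite viscosity ratio and on a self-similar chain of lakes, in which the direction of each overflow determines the direction of the next.
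\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}

A single thin layer of fluid spreading under gravity in a porous medium obeys the porous medium equation. This equation has a comparison principle and an $L^1$ contraction, so its bounded weak solutions are determined by their initial data. When a second, lighter layer is placed on top of the first, one obtains a strongly coupled system for which both tools are lost. The existence theory for this system is by now well developed. The purpose of this work is to show that its Cauchy problem is nevertheless ill-posed for bounded data.

\subsection{The equations}
Let $f$ be the thickness of the lower layer, with density $\rho_-$ and viscosity $\mu_-$. Let $g$ be the thickness of the upper layer, with density $\rho_+<\rho_-$ and viscosity $\mu_+$. Without surface tension, and after a rescaling of time, the thin film Muskat problem of Escher, Matioc \& Matioc \cite{EMM} is
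\begin{equation}\label{eq:muskat}
\begin{split}
\pat f&=\pax\left[f\,\pax(f+\sigma g)\right],\\
\pat g&=k\,\pax\left[g\,\pax(f+g)\right],
\end{split}
\end{equation}
where
\[
\sigma:=\frac{\rho_+}{\rho_-}\in(0,1),\qquad k:=\sigma\frac{\mu_-}{\mu_+}.
\]
We consider \eqref{eq:muskat} on $(0,\pi)$, with no-flux boundary conditions and initial datum $(f_0,g_0)$. It is a special case of the two-species system of Busenberg--Travis type
\begin{equation}\label{eq:BT}
\pat u_i=\operatorname{div}\left[u_i\nabla(a_{i1}u_1+a_{i2}u_2)\right],\quad i=1,2,\qquad a_{ij}>0,\quad a_{11}a_{22}>a_{12}a_{21}.
\end{equation}

\subsection{Prior results}
Local well-posedness of \eqref{eq:muskat} for smooth positive data was proved in \cite{EMM}. Global weak solutions were constructed by Escher, Lauren\c{c}ot \& Matioc \cite{ELM} and, through a Wasserstein gradient flow, by Lauren\c{c}ot \& Matioc \cite{LM13}. Bruell \& Granero-Belinch\'on \cite{BG} obtained bounded, exponentially decaying solutions for data in the Wiener algebra under explicit size conditions, together with uniqueness under an additional regularity assumption. Lauren\c{c}ot \& Matioc \cite{LMa,LMb} then found an infinite family of Liapunov functionals and constructed global bounded weak solutions of \eqref{eq:muskat} and \eqref{eq:BT} for all bounded nonnegative data. In \cite{LMc} they proved weak-strong uniqueness and pointed out that the uniqueness of bounded weak solutions is open, even in dimension one. The limit $\rho_+\to0$, which is different from the singular limit used below, is studied in \cite{LMd}.

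For other cross-diffusion systems, uniqueness of weak solutions is known under special structural assumptions \cite{CJ}, and weak-strong uniqueness holds in considerable generality \cite{GHJ}. The closest negative results are due to Elbar \& Parker \cite{EP} and to Carrillo, J\"ungel, Skrzeczkowski \& Yao \cite{CJSY}. They concern two species which share a single pressure and are driven by different external drifts. Such systems are only partially parabolic, and a discontinuous segregated solution can coexist with a mixing one. That mechanism is not available for \eqref{eq:muskat}, which has no drift, is parabolic wherever $f,g>0$, and has solutions in $L^2(0,T;H^1)$.

\subsection{Reformulation of the thin film Muskat problem}
We look at a thin and very mobile upper layer over a nearly flat lower layer. Set
\begin{equation}\label{eq:variables}
K:=\sqrt k,\qquad f=1+\frac{\vp}{K},\qquad g=\frac GK,\qquad h:=\vp+G,\qquad p:=\vp+\sigma G.
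\end{equation}
Then \eqref{eq:muskat} becomes
\begin{equation}\label{eq:system}
\pat\vp=\pax(f\,\pax p),\qquad \pat G=K\,\pax(G\,\pax h).
\end{equation}
This system is invariant under $(x,t)\mapsto(\lambda x,\lambda^2t)$. We call $\vp$ the \emph{bed} and the upper fluid \emph{water}, so that $G$ is the depth of the water and $h$ is its level.

\section{Functional framework}

We use the notion of solution of \cite{LMb,LMc}. Let $I=(0,L)$ be a bounded interval.

\begin{definition}\label{def:weak}
A pair $(f,g)$ of nonnegative functions is a global bounded weak solution of \eqref{eq:muskat} with initial datum $(f_0,g_0)$ if, for every $T>0$,
\[
f,g\in L^\infty(I\times(0,T))\cap L^2(0,T;H^1(I))\cap H^1(0,T;H^1(I)'),
\]
and if, for all $\psi\in H^1(I)$ and $t\ge0$,
\begin{align*}
\int_I(f(t)-f_0)\psi\,dx&=-\int_0^t\!\!\int_I f\,\pax(f+\sigma g)\,\pax\psi\,dxds,\\
\int_I(g(t)-g_0)\psi\,dx&=-k\int_0^t\!\!\int_I g\,\pax(f+g)\,\pax\psi\,dxds.
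\end{align*}
\end{definition}

The definition for \eqref{eq:BT} is analogous. The following is contained in \cite[Theorem 1.1]{LMb}.

\begin{prop}\label{prop:LM}
For all nonnegative $f_0,g_0\in L^\infty(I)$ there is a global bounded weak solution such that $f+g\le\sigma^{-1}\|f_0+g_0\|_{L^\infty}$. Moreover, the norms of $\pax f$ and $\pax g$ in $L^2(I\times(0,\infty))$ are bounded in terms of $\sigma$, $k$, $L$ and $\|f_0+g_0\|_{L^\infty}$.
\end{prop}

By the Lions--Magenes lemma, every bounded weak solution is continuous in time with values in $L^2(I)$ and obeys the chain rule (see the appendix of \cite{LMc}). That is, with $u=(\vp,G)$ and $j=(f\pax p,KG\pax h)$,
\begin{equation}\label{eq:chain}
\left[\int_I\omega\Psi(u)\,dx\right]_s^t=\int_s^t\!\!\int_I\Big(\pat\omega\,\Psi(u)-\pax\big(\omega D\Psi(u)\big)\cdot j\Big)
\end{equation}
for smooth $\Psi:\RR^2\to\RR$. By mollification in time, it is enough that $\omega$ and $\pax\omega$ are bounded and $\pat\omega\in L^1(s,t;L^2(I))$. The formula extends to $G\log G$ and $f\log f$. For this one approximates $z\log z$ by $(z+\epsilon)\log(z+\epsilon)$ and uses that the gradient of an $H^1$ function vanishes a.e. on its zero set.

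We also need the De Giorgi--Nash theorem \cite[Chapter III, \S10]{LSU}. There are absolute constants $\alpha\in(0,1)$ and $C$ such that every bounded weak solution of $\pat\vp=\pax(\kappa\pax\vp)$ on $\RR\times(0,2]$, with $\kappa$ measurable and $\frac12\le\kappa\le1$, is continuous and satisfies
\begin{equation}\label{eq:nash}
|\vp(x,t)-\vp(x',t)|\le C\|\vp\|_{L^\infty}\,t^{-\alpha/2}|x-x'|^\alpha .
\end{equation}
It is continuous up to $t=0$ on any open set where the initial datum is smooth.

The heat kernel is $\Phi(y,t)=(4\pi t)^{-1/2}e^{-y^2/4t}$. The letters $c,C$ denote positive constants which may change from line to line.

\section{Main results and discussion}

\begin{theorem}[Non-uniqueness for the thin film Muskat system]\label{thm:main}
There exists $\sigma_0>0$, and for each $\sigma\in(0,\sigma_0]$ a number $k_0(\sigma)$, such that for every $k\ge k_0(\sigma)$ there is an initial datum $(f_0,g_0)$ with the following properties.
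\begin{itemize}
\item[a)] \textbf{The datum:} $f_0,g_0\in C^\infty((0,\pi])$ and, with an absolute constant $C$,
\[
f_0\ge\tfrac12,\qquad g_0\ge k^{-3/2},\qquad \|f_0-1\|_{L^\infty}+\|g_0\|_{L^\infty}\le Ck^{-1/2}.
\]
\item[b)] \textbf{Non-uniqueness:} There are two global bounded weak solutions $(f^\pm,g^\pm)$ of \eqref{eq:muskat} on $(0,\pi)$ with initial datum $(f_0,g_0)$. For some $c=c(\sigma,k)>0$ they satisfy
\[
\int_0^T\!\!\int_0^\pi|g^+-g^-|\,dxdt\ge c\,T^{3/2}\qquad\mbox{for all}\quad T\in(0,1].
\]
\item[c)] \textbf{Approximation:} Each of the two solutions is the limit, in $L^2((0,\pi)\times(0,T))$ for all $T$, of a sequence of bounded weak solutions whose initial data are smooth on $[0,\pi]$. These data obey the bounds in a) and coincide with $(f_0,g_0)$ outside intervals shrinking to the point $x=0$.
\end{itemize}
\end{theorem}

\begin{theorem}[Non-uniqueness in every dimension]\label{thm:BT}
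Assume that
\[
\sigma:=\frac{a_{12}a_{21}}{a_{11}a_{22}}\le\sigma_0\qquad\mbox{and}\qquad\max\left\{\frac{a_{21}}{a_{11}},\frac{a_{12}}{a_{22}}\right\}\ge k_0(\sigma).
\]
Then, for every $N\ge1$, system \eqref{eq:BT} on $\TT^N$, or on $(0,\pi)^N$ with no-flux conditions, has two distinct global bounded weak solutions with the same initial datum. This datum is bounded and bounded away from zero.
\end{theorem}

\begin{remark}
For \eqref{eq:muskat} we have $a_{12}/a_{22}=\mu_+/\mu_-$, so either fluid may be the more viscous one. The hypotheses of Theorem \ref{thm:BT} are also met by symmetric positive definite matrices: take $a_{12}=a_{21}=1$, $a_{11}=1/k$ and $a_{22}=k/\sigma$.
\end{remark}

\begin{remark}
By \eqref{eq:chain}, both solutions satisfy the energy identity
\[
\frac12\frac{d}{dt}\int_0^\pi(1-\sigma)f^2+\sigma(f+g)^2\,dx=-\int_0^\pi f|\pax(f+\sigma g)|^2+\sigma kg|\pax(f+g)|^2\,dx,
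\]
and both dissipate all the Liapunov functionals of \cite{LMb}. None of these conditions selects one of them. By c), no choice of a solution for each datum can depend continuously on the datum in $L^2$, even among data with fixed positive upper and lower bounds.
\end{remark}

Let us describe the mechanism. For large $K$ the water settles at once into lakes, and for small $\sigma$ the bed nearly solves the heat equation. The initial bed consists of hills at the points $a4^i$, of width comparable to $4^i$, separated by long plains. Each hill has two crests with a small lake between them. At a time close to $16^i/2$ the crests merge, and essentially the whole lake leaves over the lower one. We make each right crest slightly higher, so that an undisturbed lake spills to the left. If, however, lake $i-1$ has spilled to the right, its water lies on the plain to the left of hill $i$. The weight of this water pushes the bed towards hill $i$ and raises the left crest by more than the built-in bias. Then lake $i$ spills to the right as well. Thus each lake copies its predecessor. Since there is no first lake, both ``all left'' and ``all right'' are solutions.

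The general idea of producing non-uniqueness by a sequence of events accumulating at the initial time appears in the work of Depauw \cite{De} on transport equations and of Coiculescu \& Palasek \cite{CP} on the Navier--Stokes equations. The energy and entropy of Section \ref{sec:limit} are weighted relative versions of those in \cite{ELM,LM13,LMc}. Lemma \ref{lem:paths} is the classical lap number argument, see Matano \cite{Ma}.

Section \ref{sec:data} defines the data and states the copying rule, Proposition \ref{prop:step}. Sections \ref{sec:limit}--\ref{sec:step} prove this rule. The theorems are deduced in Section \ref{sec:proof}.

\section{Construction of the initial data}\label{sec:data}

\subsection{A single hill}
Fix even nonnegative functions $\Gamma\in C_c^\infty((-\frac12,\frac12))$ and $\Pi\in C_c^\infty((-11,11))$. We require that $\Gamma$ is nonincreasing on $[0,\infty)$ with $\int\Gamma=1$. We require that $\Pi$ vanishes on $[0,\frac12]$, is nondecreasing on $[0,1]$, nonincreasing on $[1,\infty)$, and positive on $[1,10]$. For small $m>0$ set
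\[
B(y):=\frac1m\Gamma\Big(\frac{y-1}{m}\Big),\qquad b_0(y):=B(y)+B(-y)+m\Pi(y)-m\Gamma(y).
\]
The function $b_0$ is even, nondecreasing on $[0,1]$ and nonincreasing on $[1,\infty)$. Let
\[
b(\cdot,\tau):=\Phi(\cdot,\tau)*b_0,\qquad M(\tau):=\max_yb(y,\tau),\qquad\delta(\tau):=M(\tau)-b(0,\tau).
\]
Note that $M$ is continuous, positive and strictly decreasing.

\begin{lem}\label{lem:hill}
There exist $\delta_0\in(0,\frac1{20}]$ and $m\in(0,\frac16]$ such that the following holds for $0\le\tau\le32$.
\begin{itemize}
\item[i)] There is $q(\tau)\in[0,2)$ such that $b(\cdot,\tau)$ is nondecreasing on $[0,q(\tau)]$ and nonincreasing on $[q(\tau),\infty)$. If $\tau\ge\frac35$, then $q(\tau)=0$.
\item[ii)] $b\ge0$ for $|y|\ge1$, and $b\ge c>0$ on $[1,10]\times[0,32]$ and on $[0,10]\times[\frac18,32]$. For $\frac18\le\tau\le1$,
\[
b(y,\tau)\ge ce^{-y^2/4\tau}\quad(y\ge1),\qquad b(y,\tau)\le Ce^{-(y-11)^2/4\tau}\quad(y\ge11).
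\]
\item[iii)] $-\frac{\delta_0}2\le b(0,\tau)<\frac12$ and $b(2,\tau)<\frac13$. If $\tau\le\frac18$, then $b(0,\tau)<\frac14$ and $b(1,\tau)>\frac34$. Moreover,
\[
b(0,\tfrac25)>0.46,\qquad M(\tfrac25)<0.69,\qquad 0.43<M(1)<0.45 .
\]
\item[iv)] If $\tau\le\frac25$, then $\delta(\tau)\ge2\delta_0$, and $b(y,\tau)\le b(0,\tau)+\frac{\delta_0}2$ for $|y|\le7m/\delta_0$.
\end{itemize}
\end{lem}

\begin{proof}
As $m\to0$, the function $b$ converges to $b_*(y,\tau):=\Phi(y-1,\tau)+\Phi(y+1,\tau)$. The convergence is uniform, together with all $y$-derivatives, for $\tau\ge\frac18$, and also for all $\tau$ if $y$ stays away from $\pm1$. The function $b_*(0,\cdot)$ increases on $(0,\frac12]$ and then decreases. Its values at $\tau=\frac18,\frac25,\frac12,1$ are $0.215\ldots$, $0.477\ldots$, $0.483\ldots$, $0.439\ldots$ Furthermore,
\[
b_*(2,\tau)\le\tfrac43(2\pi e)^{-1/2}<\tfrac13,\qquad \max_y b_*(y,\tfrac25)\le\Phi(0,\tfrac25)+\Phi(1,\tfrac25)<0.69,\qquad b_*(1,\tau)>b_*(2,\tau),
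\]
and $\partial_y^2b_*(0,\tau)$ has the sign of $1-2\tau$. The quantity $(\Phi(\cdot,\tau)*B)(1)$ decreases in $\tau$, and at $\tau=\frac18$ it tends to $\Phi(0,\frac18)>\frac34$.

For $y,\tau>0$ we have
\[
\frac{\sqrt{\pi\tau}\,e^{y^2/4\tau}}{\sinh(y/2\tau)}\,\partial_yb(y,\tau)=\int_0^\infty\frac{\sinh(yz/2\tau)}{\sinh(y/2\tau)}\,e^{-z^2/4\tau}\,b_0'(z)\,dz .
\]
The quotient in the integral decreases in $y$ for $z<1$ and increases for $z>1$. So the right-hand side is nonincreasing in $y$. This gives the monotonicity in i), and shows that $q(\tau)=0$ if $\partial_y^2b(0,\tau)<0$. The rest of i) and iii) follow from the facts above when $m$ is small. These facts also bound $\delta$ from below on $[0,\frac25]$, uniformly for small $m$. This fixes $\delta_0$, and iv) follows by decreasing $m$, since $\partial_yb$ is uniformly bounded for $|y|\le\frac12$.

Finally, for $y\ge1$ we have $\Phi*B\ge\Phi(y-\frac12,\tau)\ge\Phi*\Gamma$. Hence $b\ge(1-m)\Phi(y-\frac12,\tau)+m\,\Phi*\Pi$ there. Together with $b_*>0$ and $\operatorname{supp}b_0\subset[-11,11]$, this proves ii).
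\end{proof}

From now on $m$ and $\delta_0$ are fixed. We call the points $y=\pm q(\tau)$ the \emph{crests}.

\subsection{The chain of hills}
Let $a:=\log(1/\sigma)$, which is a large number. For $i\in\ZZ$ put
\[
X_i:=a4^i,\qquad y_i:=\frac{x-X_i}{4^i},\qquad \tau_i:=\frac t{16^i},
\]
and define the windows and the plains
\[
W_i:=[X_i/2,2X_i]=\{-a/2\le y_i\le a\},\qquad P_i:=(X_i+2\cdot4^i,\,X_{i+1}-2\cdot4^{i+1}).
\]
Given integers $-J\le J'$ and biases $\ve_i\in\{a^{-2},1,-1\}$, consider on $(0,L)$, with $L\ge2X_{J'}$, the datum
\begin{equation}\label{eq:data}
\vp(x,0)=\sum_{i=-J}^{J'}(b_0+\sigma\ve_iB)(y_i),\qquad G(x,0)=K^{-2}+m\sum_{i=-J}^{J'}\Gamma(y_i).
\end{equation}
The standard bias is $a^{-2}$. The values $\pm1$ serve only to start the chain. The amount of water which hill $i$ has sent to the right is measured by the scale invariant quantity
\[
d_i:=64^{-i}\int_{16^i}^{2\cdot16^i}\!\!\int_{P_i}G\,dxdt .
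\]

\begin{prop}[Copying rule]\label{prop:step}
There is $a_0$ such that for each $a\ge a_0$ there is an integer $K_0$ with the following property. Let $K,J,J'\ge K_0$, and consider any bounded weak solution with datum \eqref{eq:data} which satisfies $f+g\le2/\sigma$.
\begin{itemize}
\item[(L)] If $\ve_0=1$, or if $\ve_0=a^{-2}$ and $d_{-1}\le a^{-3/2}$, then $d_0\le a^{-3/2}$.
\item[(R)] If $\ve_0=-1$, or if $\ve_0=a^{-2}$ and $d_{-1}\ge m/2$, then $d_0\ge m/2$.
\end{itemize}
\end{prop}

We argue by contradiction. Throughout Sections \ref{sec:limit}--\ref{sec:step} we fix a large $a$ and a sequence of solutions $(\vp_K,G_K)$, with $K,J,J'\to\infty$, all of which violate the same one of (L) and (R). We pass to subsequences without relabeling. In particular, each $\ve_i$ is eventually constant. Only times $t\in[0,2]$ are considered.

\section{The limit of large viscosity ratio}\label{sec:limit}

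In this section constants may depend on $a$, and limits are taken as $K\to\infty$. Let $Q:=(0,\infty)\times(0,2)$, and extend all integrands by zero for $x>L$. We use the weight
\[
w(x):=e^{-x/R},\qquad R:=K^{5/4},
\]
and the time independent reference state
\[
\tilde\vp_K:=\sum_{i=0}^{J'}(b_0+\sigma\ve_iB)(y_i),\qquad\tilde G_K:=m\sum_{i=0}^{J'}\Gamma(y_i),
\]
with $\tilde f_K,\tilde h_K,\tilde p_K$ as in \eqref{eq:variables}. These functions are uniformly bounded, and their derivatives are bounded by $C/(1+x)$. Their pointwise limits are written without the index. All lakes of the reference state lie at the lowest level:
\begin{equation}\label{eq:ground}
\tilde h_K\ge0,\qquad\tilde h_K\tilde G_K=0 .
\end{equation}
This is the reason why the next estimate does not depend on the number of hills.

\subsection{Energy and entropy estimates}

\begin{lem}[Energy estimate]\label{lem:energy}
We have
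\[
\sup_{t\le2}\int w\left(|\vp_K-\tilde\vp_K|^2+|G_K-\tilde G_K|^2\right)dx+K\iint_QwG_K|\pax h_K|^2\le C .
\]
In particular, $\int wG_K\,dx\le CR$ and
\begin{equation}\label{eq:weight}
K\iint_Q|w'|\,G_K|\pax h_K|\le C(K/R)^{1/2}\to0 .
\end{equation}
\end{lem}

\begin{proof}
We drop the index $K$. Let
\[
F:=\int w\Big(\frac{1-\sigma}2(\vp-\tilde\vp)^2+\frac\sigma2(h-\tilde h)^2+\sigma\tilde hG\Big)dx .
\]
By \eqref{eq:ground} all three terms are nonnegative, and $F(0)\le C+CRK^{-2}\le C$. The chain rule and Young's inequality give
\begin{align*}
F'&=-\int f\pax p\,\pax\big(w(p-\tilde p)\big)-\sigma K\int G\pax h\,\pax(wh)\\
&\le-\frac{\sigma K}2\int wG|\pax h|^2+\int wf\Big(|\pax\tilde p|^2+\frac{(p-\tilde p)^2}{R^2}\Big)+\frac{\sigma K}{2R^2}\int wGh^2 .
\end{align*}
We have $f\le C$ and $G\le CK$, so that $Gh^2\le CK(h-\tilde h)^2+C\tilde hG$. Since $K\le R$, the last two terms are at most $C(1+F)$. Gronwall's inequality proves the estimate, and \eqref{eq:weight} follows by the Cauchy--Schwarz inequality.
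\end{proof}

\begin{lem}[Convergence of the gradients]\label{lem:strong}
Along a subsequence, $\vp_K\to\vp$ in $L^2((0,r)\times(0,2))$ and $G_K\warrow G$ in $L^2(0,2;H^1(0,r))$ for every $r>0$. There are functions $0\le\theta_K\le1$, converging weakly-$*$ to some $\theta$, such that
\begin{equation}\label{eq:strong}
\sqrt w\,\pax\vp_K-\pax\vp\to0\qquad\mbox{and}\qquad\sqrt w\,\pax h_K-\theta_K\pax\vp\to0\qquad\mbox{in }L^2(Q).
\end{equation}
Moreover, $\pax G=(\theta-1)\pax\vp$, and the even extensions of $\vp$ and $G$ to $\RR$ satisfy
\begin{equation}\label{eq:limit}
\pat\vp=\pax^2(\vp+\sigma G)=\pax\big((1-\sigma+\sigma\theta)\pax\vp\big),
\end{equation}
with initial datum $\vp^0:=\sum_{i\in\ZZ}(b_0+\sigma\ve_iB)(y_i)$ for $x>0$.
\end{lem}

\begin{proof}
\emph{Step 1: the entropy identity.} In this step we drop the index $K$. Let
\[
S:=K^2\int w\Big(f\log\frac f{\tilde f}-f+\tilde f\Big)dx\ge0,\qquad U(z):=z\log z-z .
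\]
We apply the chain rule to $S+\frac\sigma K\int wU(G)$ and use $\pax\vp\,\pax p+\sigma\pax G\,\pax h=(1-\sigma)|\pax\vp|^2+\sigma|\pax h|^2$. This gives
\begin{equation}\label{eq:entropy}
S(2)+\iint_Qw\big((1-\sigma)|\pax\vp|^2+\sigma|\pax h|^2\big)=S(0)+\iint_Qw\frac f{\tilde f}\,\pax\tilde\vp\,\pax p-\mathcal R,
\end{equation}
where
\[
\mathcal R=K\iint_Qw'f\log\frac f{\tilde f}\,\pax p+\sigma\iint_Qw'G\log G\,\pax h+\frac\sigma K\Big[\int w\big(U(G)-U(\tilde G)\big)dx\Big]_0^2 .
\]
Since $f$ and $\tilde G$ are bounded and $\frac12\le\tilde f\le2$, we have $K|f\log(f/\tilde f)|\le C|\vp-\tilde\vp|$ and
\[
G\log^2G\le C(1+|G-\tilde G|^2),\qquad|U(G)-U(\tilde G)|\le C\big(|G-\tilde G|^{1/2}+|G-\tilde G|^2\big).
\]
Lemma \ref{lem:energy} and $\int w\le R$ therefore yield
\[
|\mathcal R|\le CR^{-1}\|\sqrt w\,\pax p\|_{L^2(Q)}+C(KR)^{-1/2}+CR^{3/4}K^{-1}.
\]
As $S(0)\le C$, it follows that $\sqrt w\,\pax\vp$ and $\sqrt w\,\pax h$ are bounded in $L^2(Q)$, and that $\mathcal R\to0$.

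\emph{Step 2: compactness.} By Step 1, \eqref{eq:system} and the Aubin--Lions lemma \cite{Si}, we obtain the first two convergences. Also, $\vp_K(t)\warrow\vp(t)$ locally in $L^2$ for every $t$, and $f_K\to1$ boundedly and a.e. Thus $\pat\vp=\pax^2p$ with the no-flux condition at $x=0$, where $p=\vp+\sigma G$. Since $\vp-\tilde\vp\in L^2(0,2;H^1(0,\infty))$ and $\pax p\in L^2(Q)$, we may test this equation with $\vp-\tilde\vp$:
\begin{equation}\label{eq:limitid}
\tfrac12\|\vp(2)-\tilde\vp\|_{L^2}^2+\iint_Q\pax\vp\,\pax p=\tfrac12\|\vp^0-\tilde\vp\|_{L^2}^2+\iint_Q\pax\tilde\vp\,\pax p .
\end{equation}
The right-hand side of \eqref{eq:entropy} converges to that of \eqref{eq:limitid}, because $\sqrt w(f_K/\tilde f_K)\pax\tilde\vp_K\to\pax\tilde\vp$ in $L^2(Q)$. Next we use the inequality $f\log(f/\tilde f)-f+\tilde f\ge(f-\tilde f)z-\tilde f(e^z-1-z)$ with $z=\psi/K$ and $\psi\in C_c^\infty(0,\infty)$. Passing to the limit and taking the supremum over $\psi$, we get $\liminf S(2)\ge\frac12\|\vp(2)-\tilde\vp\|^2_{L^2}$. Hence
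\begin{equation}\label{eq:limsup}
\limsup\iint_Qw\big((1-\sigma)|\pax\vp_K|^2+\sigma|\pax h_K|^2\big)\le\iint_Q(1-\sigma)|\pax\vp|^2+\sigma\pax\vp\,\pax h .
\end{equation}

\emph{Step 3: strong convergence.} Choose $\lambda_K\to0$ so slowly that $K\lambda_K\to\infty$ and $\lambda_K^{-1}(\vp_K-\vp)\to0$ locally in $L^2$. Let $\theta_K:=(1-G_K/\lambda_K)_+$ and write
\[
\pax h_K-\theta_K\pax\vp=\theta_K\pax(\vp_K-\vp)+\theta_K\pax G_K+(1-\theta_K)\pax h_K .
\]
The first term tends to zero in distributions, by an integration by parts, since $\pax\theta_K=O(\lambda_K^{-1})$ locally in $L^2$. The second is the derivative of a function bounded by $\lambda_K$. For the third, $(1-\theta_K)^2\le G_K/\lambda_K$ and Lemma \ref{lem:energy} show that $(1-\theta_K)\sqrt w\,\pax h_K\to0$ in $L^2(Q)$. Consequently $\pax h=\theta\pax\vp$, which gives \eqref{eq:limit}, and
\[
\iint_Q\sqrt w\,\pax h_K\,\theta_K\pax\vp\to\iint_Q\theta|\pax\vp|^2 .
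\]
We now expand the squares and use \eqref{eq:limsup} and $\theta_K^2\le\theta_K$:
\[
\limsup\iint_Q(1-\sigma)|\sqrt w\,\pax\vp_K-\pax\vp|^2+\sigma|\sqrt w\,\pax h_K-\theta_K\pax\vp|^2\le\sigma\iint_Q(\theta-2\theta+\theta)|\pax\vp|^2=0 .\qedhere
\]
\end{proof}

Testing \eqref{eq:limit} with $(\vp-\sup\vp^0)_+$ and $(\inf\vp^0-\vp)_+$ shows that $|\vp|\le\|\vp^0\|_{L^\infty}$. Thus \eqref{eq:nash} holds with constants independent of $a$, and $\vp$ is continuous except at $(x,t)=(0,0)$.

\subsection{Lakes}
We do not know that $G_K$ is compact in time, so we work with all its limit points. After passing to a subsequence, for a.e. $t$ the convergences \eqref{eq:strong} hold in $L^2(0,\infty)$ at time $t$, $\vp_K(t)\to\vp(t)$ locally uniformly, and $\int wG_K|\pax h_K|^2(t)\,dx\to0$. We call such times \emph{good}.

At a good time, $G_K(t)$ is locally bounded in $H^1$. Let $\cG(t)$ be the set of its limit points under locally uniform convergence on $[0,\infty)$. Each $\gamma\in\cG(t)$ is continuous and nonnegative, and
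\begin{equation}\label{eq:gammaL2}
\|\gamma-\tilde G\|_{L^2(0,\infty)}\le C .
\end{equation}
A connected component of $\{\gamma>0\}$ is called a \emph{lake} at time $t$. On a lake, $\vp(\cdot,t)+\gamma$ is equal to a constant $H$, the \emph{level} of the lake. Lakes are bounded, because $H-\tilde h$ is not square integrable at infinity for any constant $H$. We have $\vp<H$ in a lake, and $\vp=H$ at each of its end points in $(0,\infty)$. We also count $t=0$ as a good time, with $\cG(0):=\{m\sum_{i\in\ZZ}\Gamma(y_i)\}$. Its lakes have level $0$.

By Fatou's lemma and weak convergence, a pointwise bound on $\gamma(x)$, or on $\gamma(x)-\gamma(x')$, which holds for all $\gamma\in\cG(t)$ also holds for $G(\cdot,t)$, for a.e. $t$. We use this without further comment.

For an interval $U$ we write
\[
\mass(U,t):=\int_UG_K(x,t)\,dx .
\]
For two sequences, $A\preceq A'$ means $\limsup_{K\to\infty}(A-A')\le0$. We say that $U$ \emph{retains water} on a time interval if $\mass(U,s)\preceq\mass(U,t)$ for all good times $s<t$ in that interval. Since good times are dense, this property is local in time.

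The next lemma says that water does not cross a dam which is higher than its level. The flux $KG_K\pax h_K$ is not known to be bounded, and $\vp_K$ is not known to converge uniformly in time. We deal with both difficulties by using a cut-off function adapted to the solution.

\begin{lem}[Dams hold]\label{lem:dam}
Let $U=(x_1,x_2)$ with $0\le x_1<x_2\le\infty$, let $s<t$ be good times, and let $\ell>0$. Assume that $\vp(x_j,\cdot)>\ell$ on $[s,t]$ for each end point $x_j\in(0,\infty)$. Assume also that, at good times in $[s,t]$, no lake of level greater than $\ell$ meets $U$.
\begin{itemize}
\item[i)] If $x_2<\infty$, then $\mass(U,s)\preceq\mass(U,t)$.
\item[ii)] If $x_2=\infty$ and $s=0$, then $\mass((0,x_1),t)\preceq\mass((0,x_1),0)$.
\end{itemize}
\end{lem}

\begin{proof}
By continuity there are levels $\ell<\ell'<\ell''$ and disjoint short intervals $I_j\subset U$, adjacent to the end points $x_j\in(0,\infty)$, such that $\vp>\ell''$ on $I_j\times[s,t]$. Choose smooth monotone functions $\xi,\nu,\chi$ with values in $[0,1]$ such that
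\begin{align*}
\xi&=1\mbox{ on }(-\infty,\ell],&\xi&=0\mbox{ on }[\ell',\infty),\\
\nu&=0\mbox{ on }(-\infty,\ell'],&\nu&=1\mbox{ on }[\ell'',\infty),\\
\chi&=0\mbox{ on }(-\infty,0],&\chi&=1\mbox{ on }[\tfrac12,\infty).
\end{align*}

\emph{Step 1: the cut-off.} Let $0\le\omega_j\in C_c^\infty(I_j)$ with $\int\omega_j=1$, and set $Y_j(x,\cdot):=\int_0^x\omega_j\nu(\vp_K)$. By the chain rule,
\[
\pat Y_j=\omega_j\nu'(\vp_K)f_K\pax p_K-\int_0^x\pax\big(\omega_j\nu'(\vp_K)\big)f_K\pax p_K .
\]
The functions $\nu'(\vp_K)$ and $\nu''(\vp_K)$ tend to zero boundedly and a.e. on $I_j\times(s,t)$. By \eqref{eq:strong} and dominated convergence, the first term tends to zero in $L^2$, and the second in $L^1(s,t;L^\infty)$. To the right of $I_j$, the function $Y_j$ depends only on time, tends to $1$ a.e., and has vanishing total variation. So $Y_j\ge\frac12$ there on all of $[s,t]$, for large $K$.

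Put $\vartheta:=\chi(Y_1)-\chi(Y_2)$, where $\chi(Y_1)$ is replaced by $1$ if $x_1=0$, and $\chi(Y_2)$ by $0$ if $x_2=\infty$. Then $0\le\vartheta\le1$, $\vartheta=0$ outside $U$, and $\vartheta=1$ on $U\setminus\bigcup I_j$. The derivative $\pat\vartheta$ is supported in $\bigcup I_j$ and tends to zero in $L^1(s,t;L^2)$. Wherever $\pax\vartheta\ne0$ we have $h_K\ge\vp_K>\ell'$, and hence $\xi(h_K)=\xi(\vp_K)=0$.

\emph{Step 2: the amount of low water.} Define
\[
Z:=\int_{\vp_K}^{h_K}\xi(z)\,dz\in[0,G_K],\qquad\zeta:=\xi(h_K)-\xi(\vp_K),\qquad\Lambda:=\int w\vartheta Z\,dx .
\]
In \eqref{eq:chain} the terms containing $\pax\vartheta$ vanish by Step 1. Therefore
\begin{equation}\label{eq:Lambda}
\Lambda(t)-\Lambda(s)=\int_s^t\!\!\int w\,\pat\vartheta\,Z-K\int_s^t\!\!\int\vartheta\,\pax\big(w\xi(h_K)\big)G_K\pax h_K-\int_s^t\!\!\int\vartheta\,\pax(w\zeta)f_K\pax p_K .
\end{equation}
The first term tends to zero by Step 1 and Lemma \ref{lem:energy}. The second term, including its sign, is at least $-o(1)$, by $\xi'\le0$ and \eqref{eq:weight}. In the third term the part containing $w'$ is $O(R^{-1/2})$. It remains to show that $\sqrt w\,\pax\zeta\to0$ in $L^2(U\times(s,t))$.

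At a good time in $[s,t]$, each limit point $\gamma$ satisfies $\gamma=0$ or $\vp+\gamma\le\ell$ at every point of $U$. In both cases $\xi'(\vp+\gamma)=\xi'(\vp)$. Hence $\xi'(h_K)$ and $\xi'(\vp_K)$ converge to $\xi'(\vp)$ a.e. on $U\times(s,t)$, and \eqref{eq:strong} gives
\[
\sqrt w\,\pax\zeta=\xi'(\vp)(\theta_K-1)\pax\vp+o(1)\qquad\mbox{in }L^2(U\times(s,t)).
\]
Since $(1-\theta_K)^2\le1-\theta_K$, the upper limit of the squared norm is at most
\[
\int_s^t\!\!\int_U\xi'(\vp)^2(1-\theta)|\pax\vp|^2=-\int_s^t\!\!\int_U\xi'(\vp)^2\,\pax G\,\pax\vp .
\]
This is zero, because $G=0$ on the open subset $\{\vp>\ell\}$ of $U\times(s,t)$. We have proved $\Lambda(s)\preceq\Lambda(t)$.

\emph{Step 3: conclusion.} Clearly $\Lambda(t)\le\int_UwG_K(t)$. If $s>0$ and $U$ is bounded, then $\Lambda(s)-\int_UwG_K(s)\to0$. Indeed, each $\gamma\in\cG(s)$ vanishes on the intervals $I_j$ and satisfies $\int_\vp^{\vp+\gamma}\xi=\gamma$ on $U$. The same convergence holds for $s=0$ and any $U$. In that case $h_K=K^{-2}<\ell$ wherever $G_K\ne K^{-2}$, and $G_K=K^{-2}$ on $I_j$ for large $K$, so the difference is at most $RK^{-2}$. Since $w\to1$ locally uniformly, i) follows. For ii) we also use that $\int wG_K(t)-\int wG_K(0)\to0$, by \eqref{eq:weight}.
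\end{proof}

\section{The shape of the bed and of the lakes}\label{sec:shape}

From now on the constants $c,C$ are independent of $a$, and $a$ is as large as needed. We write $o_a(1)$ for quantities which tend to zero as $a\to\infty$. Recall that $\sigma=e^{-a}$ decays faster than any power of $a$.

\subsection{The bed}
Let $\gamma\in\cG(t)$ and $x<x'$. If $x$ and $x'$ lie in the same lake, then $\gamma(x)-\gamma(x')=\vp(x',t)-\vp(x,t)$. Otherwise, any lake containing one of them has an end point in $[x,x']$. In both cases $|\gamma(x)-\gamma(x')|$ is at most the oscillation of $\vp(\cdot,t)$ on $[x,x']$. Since $\gamma$ vanishes somewhere, \eqref{eq:nash} gives
\begin{equation}\label{eq:Gholder}
0\le G\le C,\qquad|G(x,t)-G(x',t)|\le Ct^{-\alpha/2}|x-x'|^\alpha .
\end{equation}
By \eqref{eq:limit} and the uniqueness of bounded solutions of the heat equation,
\begin{equation}\label{eq:duhamel}
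\vp(t)=\Phi(t)*\vp^0+\sigma\int_0^t\pax^2\Phi(t-s)*G(s)\,ds .
\end{equation}
By \eqref{eq:Gholder} the integrand is bounded by $C(t-s)^{-1+\alpha/2}s^{-\alpha/2}$, so the last term is $O(\sigma)$.

\begin{lem}\label{lem:bed}
There is a constant $C_1$ such that, with $\eta:=C_1\sigma$, the following holds whenever $\tau_i\le32$.
\begin{itemize}
\item[i)] On $W_i$ we have $|\vp(x,t)-b(y_i,\tau_i)|\le\eta$. If in addition $|y_i|\ge a/4$, then $\vp\le2\eta$.
\item[ii)] If $\tau_i\ge\frac1{40}$, then $\vp(x,t)\le M(16\tau_i)+o_a(1)$ for $0\le x\le X_i/2$.
\end{itemize}
\end{lem}

\begin{proof}
It suffices to estimate $\Phi(t)*\vp^0$, and by scaling we may take $i=0$ and $t\le32$. All the other hills, and the mirror images of all hills, are at distance at least $a/5$ from $W_0$. They contribute $O(e^{-ca^2})$ there. The bias contributes $O(\sigma)$, and $b=O(e^{-ca^2})$ for $|y|\ge a/4$. This proves i).

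For ii), fix $n\geq2$. The hills with index at most $-n$ contribute at most $C4^{-n}$. Those with nonnegative index contribute $o_a(1)$ on $[0,a/2]$. The finitely many remaining hills and their mirror images move apart as $a\to\infty$. The evolution of each of them decays at infinity and is bounded above by $M(16t)+C\sigma$, so their sum is at most $M(16t)+o_a(1)$. Since $n$ is arbitrary, ii) follows.
\end{proof}

Lemma \ref{lem:bed} does not exclude small dents in the bed, which could carry water uphill. We rule them out by counting oscillations. Points $x_1<\dots<x_{2n+1}$ of $W_i$ \emph{alternate at time $t$ with levels} $H_1,\dots,H_{2n}>2\eta$ if
\[
\vp(x_1,t)>H_1>\vp(x_2,t)<H_2<\vp(x_3,t)>\dots<H_{2n}<\vp(x_{2n+1},t).
\]

\begin{lem}\label{lem:paths}
Let $\tau_i\le32$. If there are alternating points in $W_i$ at time $t$, then there are alternating points with the same levels at each time $s\in[0,t]$. In particular, five points never alternate.
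\end{lem}

\begin{proof}
We work in the rectangle $W_i\times[s,t]$. For odd $j$, let $H$ be the largest level adjacent to $x_j$, and let $O$ be the component of $\{\vp>H\}$ containing $(x_j,t)$. Then $O$ meets the parabolic boundary. Otherwise, for $H'>H$, the function $(\vp-H')_+\mathbf 1_O$ would be a subsolution of \eqref{eq:limit} vanishing near the parabolic boundary, and hence zero. So there is a path in $O$ from $(x_j,t)$ to the parabolic boundary. For even $j$ we likewise find a path on which $\vp$ is below both adjacent levels.

Consecutive paths are disjoint, so their end points lie along the parabolic boundary in the same order as the $x_j$. Since $\vp\le2\eta$ on the lateral sides, the odd paths end at time $s$. Hence so do the even ones, and the end points alternate. Finally, $\vp^0$ on $W_i$ is successively nondecreasing, nonincreasing, nondecreasing and nonincreasing. So five points cannot alternate at time $0$.
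\end{proof}

A \emph{pit} of level $H>2\eta$ is an open subinterval of $W_i$ on which $\vp(\cdot,t)<H$, with $\vp(\cdot,t)=H$ at both end points.

\begin{lem}\label{lem:pits}
Let $\tau_i\le32$.
\begin{itemize}
\item[i)] Let $x_-<X_i<x_+$ be points of $W_i$ with $\vp(x_\pm,t)>\max\{\vp(X_i,t),2\eta\}$. Then no pit in $W_i$ lies to the right of $x_+$ or to the left of $x_-$. Every pit of level greater than $\vp(X_i,t)$ contains $X_i$.
\item[ii)] Every pit in $W_i$ is contained in $\{|y_i|<2\}$. If $\tau_i\ge1$, there is no pit in $W_i$.
\end{itemize}
\end{lem}

\begin{proof}
i) Suppose that $(x',x'')$ is a pit with $x'\ge x_+$. Then the following five points alternate: $x_-$, $X_i$, the one of $x_+,x'$ at which $\vp$ is larger, a point of the pit, and $x''$. This is impossible. The left side is symmetric. If a pit of level greater than $\vp(X_i,t)$ did not contain $X_i$, its end point nearest to $X_i$ could serve as $x_+$ or $x_-$, a contradiction.

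ii) If $\tau_i\le\frac25$, the crests can serve as $x_\pm$, by Lemma \ref{lem:hill} iv). A pit with an end point in $\{|y_i|\ge2\}$ has level at most $\frac13+\eta$. So it contains no crest and lies beyond one of them, contrary to i).

Let $\tau_i\ge\frac25$, and suppose that some pit has level less than $0.45$. Lemma \ref{lem:paths}, with three points and two equal levels, gives a pit of level less than $0.45$ at the time when $\tau_i=\frac25$. At that time $\vp\ge b(0,\frac25)-\eta>0.45$ between the crests, so this again contradicts i). Thus all pits have level at least $0.45$. On the other hand, $\vp<0.45$ for $|y_i|\ge2$, and on all of $W_i$ if $\tau_i\ge1$.
\end{proof}

\subsection{The lakes}
Let $z_i:=X_i-4^i$ be the initial position of the left crest of hill $i$.

\begin{lem}\label{lem:lakes}
Let $i\in\ZZ$ and let $t$ be a good time.
\begin{itemize}
\item[i)] If $\tau_i\le32$, every lake meeting $W_i$ has level at most $5/a$ or is a pit in $W_i$.
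\item[ii)] If $\tau_i\le\frac25$, every lake meeting $W_i$ has level at most $b(0,\tau_i)+\delta_0$.
\item[iii)] If $\tau_i\le\frac18$, then $\mass((0,z_i),t)\preceq m4^i/3$.
\item[iv)] No lake has level greater than $0.7$.
\end{itemize}
\end{lem}

\begin{proof}
Consider the statement
\[
(A_i)\qquad\int_{W_i}\gamma\,dx\le6m4^i\quad\mbox{for all good $t$ with $\tau_i\le32$ and all }\gamma\in\cG(t).
\]
We first show that $(A_i)$ implies i) and ii) for the index $i$. A lake of level $H>5/a$ containing an end point of $W_i$ covers a part of $W_i$ of length $4^ia/4$ on which $\vp\le2\eta$. Its mass there exceeds $4^i\geq 6m4^i$, which is impossible. So a lake of level $H>5/a$ that meets $W_i$ is a pit. Now let $\tau_i\le\frac25$ and $H>b(0,\tau_i)+\delta_0$. By Lemma \ref{lem:pits} i) the lake contains $X_i$. By Lemma \ref{lem:hill} iv) its depth is at least $\delta_0/2-\eta$ for $|y_i|\le7m/\delta_0$. Again its mass exceeds $6m4^i$.

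By \eqref{eq:gammaL2} and the Cauchy--Schwarz inequality, $(A_i)$ holds for all sufficiently large $i$. Assume that $(A_l)$ holds for all $l\ge i$, and let $l\geq i$. As long as $\tau_l\le\frac18$, all lakes meeting $(z_l,\infty)$ have level at most $\frac14+\delta_0<\frac12$, while $\vp(z_l,t)>\frac12$. Lemma \ref{lem:dam} ii) gives
\[
\mass((0,z_l),t)\preceq m\sum_{j<l}4^j=\frac{m4^l}3\qquad\mbox{if }\tau_l\le\tfrac18 .
\]
For $l=i+1$ this implies $(A_{i-1})$, since $\tau_{i-1}=256\tau_{i+1}$ and $\frac{16}3<6$. Downward induction proves i)--iii) for all $i$.

For iv), let $t>0$ and let $i$ be the smallest index with $\tau_i\le\frac25$. Lakes meeting $[X_i/2,\infty)$ have level at most $\frac12+\delta_0$ by ii). The others have level at most $M(\frac25)+o_a(1)$, by Lemma \ref{lem:bed} ii) at their right end point.
\end{proof}

In the window $W_0$ we write $x=a+y$.

\begin{lem}\label{lem:water}
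Let $t$ be a good time and $\gamma\in\cG(t)$.
\begin{itemize}
\item[i)] $\gamma=0$ where $2\le|y_i|\le10$, for $i=-1,0,1$.
\item[ii)] For $|y|\le10$ we have $|\gamma(a+y)-\gamma(a-y)|\le2\eta$ and $\gamma(a+y)\le\delta(t)+2\eta$.
\item[iii)] For $i=-1,0$, the lakes in $P_i$ have level at most $5/a$. On $P_i$,
\[
\gamma\le\frac6a\qquad\mbox{and}\qquad\gamma\le3\eta+\frac Ca\int_{P_i}\gamma\,dx .
\]
\item[iv)] If $\int_{P_{-1}}\gamma\ge m/8$, then $\gamma(a-z)\ge\frac m{16a}$ for all $z\in[10,a/2]$ with $b(z,t)\le\frac m{32a}$.
\end{itemize}
\end{lem}

\begin{proof}
i) On these sets $\vp\ge c-\eta>5/a$. So the claim follows from Lemma \ref{lem:lakes} i) and Lemma \ref{lem:pits} ii).

ii) Suppose that $\gamma(a+y)>2\eta$, say with $0\le y<2$, and let $H$ be the level of the lake containing $a+y$. Its right end point $a+y'$ satisfies $y<y'\le2$ and $b(y',t)\ge H-\eta>b(y,t)$. Hence $y<q(t)$, and $b(0,t)\le b(\cdot,t)\le b(y,t)$ on $[-y,y]$. It follows that $\vp<H$ on $[a-y,a+y]$, so the lake contains $a-y$. Both inequalities now follow from Lemma \ref{lem:bed} i) and $H\le M(t)+\eta$. If $\gamma(a\pm y)\le2\eta$, there is nothing to prove.

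iii) The first two bounds hold because there are no pits in $P_i$ and $\vp\ge-\eta$ there. For the same reason, a lake in $P_i$ of level $H>2\eta$ must contain the common end point $2X_i$ of $W_i$ and $W_{i+1}$. It then has depth at least $H-2\eta$ on an interval of length $a/16$. This gives the last bound.

iv) Since $|P_{-1}|\le a$, some lake in $P_{-1}$ has level $H\ge\frac m{8a}-\eta$. As in iii), it contains $a/2$. By the monotonicity of $b$ we have $\vp\le\frac m{32a}+\eta$ on $[a/2,a-z]$, so this lake contains $a-z$ and has the stated depth there.
\end{proof}

\section{Transmission from one scale to the next}\label{sec:step}

Up to end points, the interval $(0,4a-8)$ is the union of the four consecutive intervals
\[
A:=(0,\tfrac a4+\tfrac12),\qquad P_{-1}=(\tfrac a4+\tfrac12,a-2),\qquad D:=(a-2,a+2),\qquad P_0=(a+2,4a-8).
\]
By Lemma \ref{lem:lakes} iii) with $i=1$, for all good $t\le2$,
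\begin{equation}\label{eq:total}
\mass(A,t)+\mass(P_{-1},t)+\mass(D,t)+\mass(P_0,t)\preceq\tfrac43m .
\end{equation}
We may assume that $d_{-1}$ converges along our sequence, and we call the limit $d$.

\subsection{Before the overflow}

\begin{lem}\label{lem:before}
\begin{itemize}
\item[i)] $P_{-1}$ and $P_0$ retain water on $[0,2]$, and $A$ retains water on $[\frac1{16},2]$.
\item[ii)] For good $t\le\frac25$ we have $\mass(A,t)+\mass(P_{-1},t)\to m/3$, $\mass(D,t)\to m$ and $\mass(P_0,t)\to0$.
\item[iii)] $\mass(P_{-1},t)\preceq d/4$ for good $t\le\frac25$, and $d/4\preceq\mass(P_{-1},t)$ for good $t\ge\frac18$.
\end{itemize}
\end{lem}

\begin{proof}
i) For the plains we apply Lemma \ref{lem:dam} with $\ell=5/a$. For $A$, note that $\tau_{-1}\in[1,32]$. The lakes meeting $W_{-1}$ have level at most $5/a$, since $W_{-1}$ has no pit. The lakes to the left of $W_{-1}$ have level at most $M(16\tau_{-1})+o_a(1)$. Both bounds are smaller than $M(\tau_{-1})-\eta\le\vp(a/4,t)$, with a uniform margin. So Lemma \ref{lem:dam} applies to $(0,a/4)$, locally in time. There is no water in $[\frac a4,\frac a4+\frac12]$, where $\vp>5/a$.

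ii) Let $t_0\in[0,\frac25]$. If $t_0\le\frac18$, take $x_\pm=a\pm1$ and $\ell=0.7$. Otherwise take $x_\pm=a\pm q(t_0)$ and $\ell=M(t_0)-2\eta$. For $t\le\frac25$ near $t_0$ we have $\vp(x_\pm,t)>\ell>\vp(a,t)$, and no lake of level greater than $\ell$ meets $(0,2a)$. In the first case this is Lemma \ref{lem:lakes} iv). In the second it follows from Lemma \ref{lem:lakes} ii) and Lemma \ref{lem:bed} ii).

There is no water in $[a-2,x_-]\cup[x_+,a+2]$. Indeed, $\vp>5/a$ there, so a lake meeting this set is a pit. It does not contain $x_\pm$, and is therefore excluded by Lemma \ref{lem:pits} i). Lemma \ref{lem:dam}, applied to $(0,x_-)$ and $(x_-,x_+)$, now shows that $(0,a-2)$ and $D$ retain water on $[0,\frac25]$. Their initial masses tend to $m/3$ and $m$, and ii) follows from \eqref{eq:total}.

iii) Let $s\in(\frac1{16},\frac18)$ be good. By i), $\mass(P_{-1},s)\preceq\mass(P_{-1},t)$ for $t\ge s$, and the reverse relation holds for $t\le s$. The reverse relation also holds for $s\le t\le\frac25$, by ii) and because $A$ retains water. The mean of $\mass(P_{-1},s)$ over $s\in(\frac1{16},\frac18)$ is $d_{-1}/4$. Since the masses are bounded, Fatou's lemma gives iii).
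\end{proof}

\subsection{The tilt of the hill}
The odd part of the bed,
\[
v(y,t):=\vp(a+y,t)-\vp(a-y,t),
\]
decides which crest is lower.

\begin{lem}\label{lem:tilt}
Let $\frac25\le t\le\frac35$ and $a^{-3}\le y\le2$. Under the hypothesis of {\rm(L)} we have $v(y,t)>0$. Under the hypothesis of {\rm(R)} we have $v(y,t)<0$.
\end{lem}

\begin{proof}
\emph{Step 1: an expansion of $v$.} We use \eqref{eq:duhamel}. Since $b_0$ is even, the term $\Phi(t)*\vp^0$ contributes $\sigma\ve_0\beta+O(e^{-ca^2})$ to $v$, where
\[
\beta:=(\Phi(t)*B)(y)-(\Phi(t)*B)(-y)\in[cy,Cy].
\]
The other term contributes
\[
\sigma\int_0^t\!\!\int_\RR\pax^2\Phi(y-z,t-s)\,G^o(z,s)\,dzds,\qquad G^o(z,s):=G(a+z,s)-G(a-z,s).
\]
The region $|z|\ge a/2$ gives $O(e^{-ca^2})$. By Lemma \ref{lem:water} i) and ii), the function $G^o\mathbf 1_{|z|\le10}$ is bounded by $2\eta$ and satisfies a H\"older estimate as in \eqref{eq:Gholder}. Its convolution with $\pax^2\Phi(t-s)$ is thus bounded by
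\[
C\min\left\{\eta(t-s)^{-1},\,(t-s)^{-1+\alpha/2}s^{-\alpha/2}\right\}\le C\eta^{1/2}(t-s)^{-1+\alpha/4}s^{-\alpha/4}.
\]
We conclude that
\begin{equation}\label{eq:expansion}
\frac{v(y,t)}\sigma=\ve_0\beta+S_+-S_-+O(\sigma^{1/2}),\qquad S_\pm:=\int_0^t\!\!\int_{10}^{a/2}E(z,t-s)\,G(a\pm z,s)\,dzds,
\end{equation}
where
\[
E(z,r):=\pax^2\Phi(z-y,r)-\pax^2\Phi(z+y,r)=\int_{z-y}^{z+y}\frac{x(x^2-6r)}{8r^3}\,\Phi(x,r)\,dx .
\]
For $z\ge10$ and $0<r\le1$ we have
\begin{equation}\label{eq:kernel}
cy\,e^{-(z+2)^2/4r}\le E(z,r)\le Cy\,e^{-(z-2)^2/5r}.
\end{equation}
Since $y\ge a^{-3}$, the error in \eqref{eq:expansion} is at most $ya^{-3}$. By Lemma \ref{lem:water} iii) we have $0\le S_\pm\le Cy/a$. This proves the lemma if $\ve_0=\pm1$. From now on $\ve_0=a^{-2}$.

\emph{Step 2: water that arrives late has little effect.} Let $\frac25\le s<t$. Then $t-s\le\frac15$, so $E\le Cye^{-(z-2)^2}$. By Lemma \ref{lem:water} iii), $G(a\pm z,s)$ is at most $6/a$ and vanishes unless $b(z,s)<6/a$. By Lemma \ref{lem:hill} ii), the latter condition forces $z^2\ge\frac85\log a-C$. Hence the times $s\ge\frac25$ contribute at most
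\[
y\,a^{-1-8/5+o_a(1)}\le y\,a^{-5/2}
\]
to each of $S_+$ and $S_-$.

\emph{Step 3: the case $d\le a^{-3/2}$.} By Lemma \ref{lem:before} iii) and Lemma \ref{lem:water} iii), we have $G\le Ca^{-5/2}$ on $P_{-1}$ for $s\le\frac25$. Together with Step 2 this gives $S_-\le Cya^{-5/2}$. Therefore $v/\sigma\ge y(ca^{-2}-Ca^{-5/2})>0$.

\emph{Step 4: the case $d\ge m/2$.} By Lemma \ref{lem:before} ii), $G=0$ on $P_0$ for $s\le\frac25$. So $S_+\le ya^{-5/2}$ by Step 2. To bound $S_-$ from below, we restrict the integral to
\[
\tfrac18\le s\le\tfrac17,\qquad z_*\le z\le z_*+1,\qquad\mbox{where }z_*^2:=\tfrac35\log a .
\]
There $b(z,s)\le Ce^{-\frac74(z_*-11)^2}=a^{-21/20+o_a(1)}\le\frac m{32a}$. Lemma \ref{lem:before} iii) and Lemma \ref{lem:water} iv) give $G(a-z,s)\ge\frac m{16a}$. Also $t-s>\frac14$, so \eqref{eq:kernel} yields
\[
S_-\ge\frac{cy}a\,e^{-(z_*+3)^2}=y\,a^{-8/5+o_a(1)}\ge y\,a^{-7/4}.
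\]
Therefore $v/\sigma\le y(Ca^{-2}-a^{-7/4})<0$.
\end{proof}

\subsection{The overflow}

\begin{proof}[Proof of Proposition \ref{prop:step}]
Let $t_*$ be the first time at which $\delta(t_*)=a^{-2}$. By Lemma \ref{lem:hill}, $\frac25<t_*<\frac35$. By Lemma \ref{lem:water} ii),
\begin{equation}\label{eq:empty}
\mass(D,t')\preceq Ca^{-2}\qquad\mbox{for all good $t'$ close to }t_* .
\end{equation}

\emph{The hypothesis of {\rm(L)}.} Let $t_0\in[\frac25,t_*]$, and let $x_-=a-y$ be a maximum point of $\vp(\cdot,t_0)$ on $[a/2,a]$. Then
\[
b(y,t_0)\ge M(t_0)-2\eta\ge b(0,t_0)+a^{-2}-2\eta .
\]
Since $|\partial_yb|\le C$ and $b(2,t_0)<\frac13$, we get $a^{-3}\le y<2$. Put $x_+:=a+y$. By Lemma \ref{lem:tilt} we can choose $\ell$ with $\vp(x_-,t_0)<\ell<\vp(x_+,t_0)$. By continuity and Lemma \ref{lem:bed} ii), for $t$ near $t_0$,
\[
\vp(\cdot,t)<\ell\mbox{ on }[0,a],\qquad\vp(x_+,t)>\ell,\qquad\vp(x_-,t)>\max\{\vp(a,t),2\eta\}.
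\]
We claim that no lake of level greater than $\ell$ meets $[0,2a]$. The right end point of such a lake lies beyond $a$, so the lake meets $W_0$ and is a pit in $W_0$. By Lemma \ref{lem:pits} i) it contains $a$. Then its left end point lies in $[a/2,a]$, where $\vp<\ell$. This contradiction proves the claim.

As in the proof of Lemma \ref{lem:before} ii), there is no water in $[x_+,a+2]$. Lemma \ref{lem:dam}, applied to $(0,x_+)$, shows that $(0,a+2)$ retains water near $t_0$. So it retains water on an open interval containing $[\frac25,t_*]$. By Lemma \ref{lem:before} ii) and \eqref{eq:empty},
\[
\tfrac43m-Ca^{-2}\preceq\mass(A,t')+\mass(P_{-1},t')
\]
for a good time $t'$ close to $t_*$. By Lemma \ref{lem:before} i) this persists at all later good times. Now \eqref{eq:total} gives $\mass(P_0,t)\preceq Ca^{-2}$ for good $t\in[1,2]$. Hence $\limsup d_0\le Ca^{-2}<a^{-3/2}$, and our sequence does not violate (L).

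\emph{The hypothesis of {\rm(R)}.} Let $t_0\in[\frac25,t_*]$, let $x_+=a+y$ be a maximum point of $\vp(\cdot,t_0)$ on $[a,2a]$, and put $x_-:=a-y$. As before $a^{-3}\le y<2$, and by Lemma \ref{lem:tilt} we can choose $\ell$ with $\vp(x_+,t_0)<\ell<\vp(x_-,t_0)$. Note that $0.4<\ell<0.7$. The mirror image of the argument above shows that, for $t$ near $t_0$, no lake of level greater than $\ell$ meets $W_0$, and that there is no water in $[a-2,x_-]$.

The lakes meeting $W_1$ have level at most $\frac14+\delta_0<\ell$, and $\vp(z_1,t)>0.7$ at $z_1=4a-4$. There is no water in $[4a-8,z_1]$, by Lemma \ref{lem:pits} i) with the points $X_1\pm4$. Lemma \ref{lem:dam}, applied to $(x_-,z_1)$, shows that $(a-2,4a-8)$ retains water on an open interval containing $[\frac25,t_*]$. By Lemma \ref{lem:before} ii) and \eqref{eq:empty}, we get $m-Ca^{-2}\preceq\mass(P_0,t')$ for a good time $t'$ close to $t_*$. Since $P_0$ retains water, $\liminf d_0\ge m-Ca^{-2}>m/2$, and our sequence does not violate (R).

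Both cases contradict the choice of the sequence. All lower bounds imposed on $a$ involved only absolute constants, so they define the required $a_0$.
\end{proof}

\section{Non-uniqueness for the thin film Muskat system}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Increase $a_0$ so that $a_0^{-3/2}\le m/4$, and set $\sigma_0:=e^{-a_0}$. Fix $\sigma\le\sigma_0$, and let $K_0$ be given by Proposition \ref{prop:step}. Let $K=\sqrt k\ge K_0$ be so large that all data of the form \eqref{eq:data} satisfy $f\ge\frac12$ and $f+g\le2$. Choose $i_1\in\ZZ$ with $2X_{i_1}\le\pi$, and define
\[
f_0:=1+\frac1K\sum_{i\le i_1}(b_0+\sigma a^{-2}B)(y_i),\qquad g_0:=\frac1{K^3}+\frac mK\sum_{i\le i_1}\Gamma(y_i).
\]
The terms of each sum have disjoint supports, which accumulate only at $x=0$. So a) holds.

For large $n$, consider the two smooth data \eqref{eq:data} on $(0,\pi)$ with hills $-2n\le i\le i_1$ and biases
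\[
\ve_{-n}=\pm1,\qquad\ve_i=a^{-2}\quad\mbox{for }i\ne-n .
\]
They coincide with $(f_0,g_0)$ for $x\ge2X_{-n}$. Let $(f_n^\pm,g_n^\pm)$ be corresponding solutions from Proposition \ref{prop:LM}. They satisfy $f_n^\pm+g_n^\pm\le2/\sigma$.

Let $n\ge K_0$ and $-n\le i\le i_1-K_0$. The change of variables $(x,t)\mapsto(4^{-i}x,16^{-i}t)$ turns hill $i$ into hill $0$. It produces a solution to which Proposition \ref{prop:step} applies, with $J=2n+i$ and $J'=i_1-i$. Induction on $i$, starting from $i=-n$, gives
\begin{equation}\label{eq:states}
d_i(f_n^+,g_n^+)\le a^{-3/2}\le\frac m4,\qquad d_i(f_n^-,g_n^-)\ge\frac m2\qquad\mbox{for }-n\le i\le i_1-K_0 .
\end{equation}

Now $\sigma$ and $k$ stay fixed and $n\to\infty$. By Proposition \ref{prop:LM} the solutions are bounded in $L^\infty$ and in $L^2(0,T;H^1)$. By the equations, their time derivatives are bounded in $L^2(0,T;(H^1)')$. Along a subsequence they converge weakly in these spaces, and strongly in $L^2((0,\pi)\times(0,T))$, for every $T$. This is enough to pass to the limit in Definition \ref{def:weak}. The limits $(f^\pm,g^\pm)$ are global bounded weak solutions with the same initial datum $(f_0,g_0)$, and c) holds.

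The inequalities \eqref{eq:states} pass to the limit for every $i\le i_1-K_0$. Therefore
\[
\int_{16^i}^{2\cdot16^i}\!\!\int_{P_i}(g^--g^+)\,dxdt\ge\frac m{4K}\,64^i\qquad\mbox{for all }i\le i_1-K_0 .
\]
Taking the largest such $i$ with $2\cdot16^i\le T$ proves b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:BT}]
Exchanging the species if necessary, we may assume that $k:=a_{21}/a_{11}\ge k_0(\sigma)$. The substitution $f=a_{11}u_1$, $g=a_{11}a_{22}u_2/a_{21}$ turns \eqref{eq:BT} in one dimension into \eqref{eq:muskat}. The solutions of Theorem \ref{thm:main}, regarded as functions of $x_1$ only, are solutions on $(0,\pi)^N$. Their even $2\pi$-periodic extensions are solutions on $\TT^N$.
\end{proof}

\section{Conclusion}

Bounded weak solutions of the stably stratified thin film Muskat problem are not determined by their initial data. This answers the question raised in \cite{LMc} in the negative, already in one dimension and for strictly positive data. It also shows that results such as the conditional uniqueness in \cite{BG} and the weak-strong uniqueness in \cite{LMc} cannot be extended to all bounded data and all physical parameters.

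Our thresholds $\sigma_0$ and $k_0(\sigma)$ are not explicit, and the datum oscillates without a limit at one point. We do not know whether uniqueness holds for continuous data, or for fluids of comparable density or viscosity. The systems with surface tension and the thin film Stokes system are not treated here.

\end{document}
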